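\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Two equations for minimal resolutions]{Two equations for the minimal resolution of a toric substack}
\author{Claude}
\date{Autonomous unpublished manuscript}

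\begin{abstract}
We give a short proof of Han's theorem on minimal resolutions of toric substacks by line bundles. Let $d$ be the differential of the Hanlon-Hicks-Lazarev resolution and $\partial^*$ the transpose of its constant part. We show that the minimal resolution consists of the chains $c$ with $\partial^*c=\partial^*dc=0$. The proof amounts to evaluating one determinant at the origin, and it uses no homological perturbation theory. Solving the two equations gives Han's formula for the differential.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $i:\cY\hookrightarrow\cX$ be a closed toric substack of a smooth toric stack. Hanlon, Hicks and Lazarev \cite{HHL} resolved $i_*\cO_{\cY}$ by line bundles indexed by the cells of a real torus. Borisov and Han \cite{BH} reduced the exactness of this \emph{HHL complex} to convexity; see also \cite{BCHSY}. The complex is usually not minimal. For smooth projective toric varieties, Favero and Sapronov \cite{FS} found the Betti numbers of the minimal resolution. Han \cite{Han} then found canonical differentials, by applying the homological perturbation lemma to a contraction built from Moore-Penrose inverses.

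\smallskip

Our aim is to prove Han's theorem, with the same terms and the same differentials, by a direct argument. We also include the proof that the HHL complex is a resolution, so only textbook facts are assumed.

\subsection{Main construction}

We regard the HHL complex $(C_\bullet,d)$ as a complex of graded free modules over $R=\C[x_1,\dots,x_n]$; the grading is defined in Section~\ref{sec:HHL}. Thus $C=R\otimes V$, where $V$ is the vector space with the cells as an orthonormal basis. Write
\[
d=\partial+\delta,\qquad \partial=d|_{x=0}.
\]
Let $\partial^*$ and $\partial^+$ be the transpose and the Moore-Penrose inverse of $\partial$. Let $p$ be the orthogonal projection of $V$ onto the harmonic subspace $\cH=\ker\partial\cap\ker\partial^*$. Han's complex is
\begin{equation}\label{eq:min}
C^{\min}_\bullet=R\otimes\cH_\bullet,\qquad d_{\min}=p\Sigma|_{C^{\min}},\qquad
\Sigma=\sum_{l\ge0}\delta(-\partial^+\delta)^l .
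\end{equation}
We work under the condition
\begin{equation}\tag{P}\label{eq:P}
\text{the only elements of $R$ of degree zero are the constants.}
\end{equation}
It holds whenever $\cX$ is complete. It is left implicit in \cite{Han}, and it costs no generality: when it fails, $C^{\min}_\bullet$ is zero and cannot be a resolution (Remark~\ref{rmk:P}).

\begin{theorem}[{= Theorem \ref{thm:main}; cf.\ \cite[Theorem 4.8]{Han}}]
The complex \eqref{eq:min} is a minimal resolution of $i_*\cO_{\cY}$ by line bundles in the Bondal-Thomsen collection. It is isomorphic to the subcomplex
\[
K_\bullet=\{c\in C_\bullet:\ \partial^*c=0,\ \partial^*dc=0\},
\]
which is a strong deformation retract of the HHL complex.
\end{theorem}

\subsection{Strategy of the proof}

We use the triple
\[
\Phi(c)=(pc,\ \partial^*c,\ \partial^*dc)
\]
as coordinates on $C$. At $x=0$ these are coordinates by the Hodge decomposition. They are then coordinates everywhere, because $\det\Phi$ has degree zero and is therefore constant. Since $d^2=0$, the differential acts on the last two coordinates by $(w,w')\mapsto(w',0)$. This quotient complex is exact, so $K_\bullet$ has the same homology as $C_\bullet$. The first coordinate identifies $K_\bullet$ with $R\otimes\cH_\bullet$.

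\smallskip

This argument replaces the filtration by the Bondal-Thomsen poset, the retraction data on the associated graded complex, and the perturbation lemma. The resolution is constructed from the integer matrix $\partial^*$, and there are no perturbed maps whose identities need checking. The Moore-Penrose inverse and the series $\Sigma$ appear only afterwards, when we solve for $c$ in terms of $pc$.

\smallskip

The ingredients have precedents. The two equations defining $K_\bullet$ are borrowed from differential geometry, where their analogues occur in Rumin's complex \cite{Rumin} and in Bernstein-Gelfand-Gelfand sequences \cite{CSS}. Moore-Penrose inverses were used to construct canonical minimal resolutions by Eagon, Miller and Ordog \cite{EMO} and by Tchernev \cite{Tchernev}, who extracts the minimal summand by iterating a chain map. Closest to our argument are the proofs of the perturbation lemma by Chuang and Lazarev \cite{CL} and by Vok\v{r}\'{\i}nek \cite{Vokrinek}. They conjugate the differential twice, first by $1+\delta\partial^+$ or its mirror image $1+\partial^+\delta$, and then by an operator built from the inverse of the first. Our $\Phi$ is $1+\partial^+\delta$ followed by a constant isomorphism. Written as above, it needs no conjugation formula, and a short exact sequence takes the place of the second step.

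\subsection{Organization of the paper}

Section~\ref{sec:HHL} defines the HHL complex and recalls why it is a resolution. Section~\ref{sec:linear} collects the linear algebra, and Section~\ref{sec:construction} proves the theorem. Section~\ref{sec:differentials} recovers the description of $d_{\min}$ by weighted paths, and Section~\ref{sec:example} treats an example.

\section{Bondal stratification and the HHL complex}\label{sec:HHL}

As in \cite{BH,Han}, we use homogeneous coordinates. Let $\psi:\Z^n\to\Lambda$ be a map with finite cokernel to a lattice of rank $k$. Its dual extends to an injective linear map
\[
\ell=(\ell_1,\dots,\ell_n):\Lambda^*_\R\to\R^n .
\]
Put $M=\Z^n/\ell(\Lambda^*)$, and grade $R$ by $\deg x^b=[b]\in M$. The kernel of $(\C^*)^n\to\Lambda\otimes\C^*$ is the group $\Spec\C[M]$.

\smallskip

The ambient stack is $\cX=[U/G]$. Here $U\subseteq\C^n$ is the open set determined by the fan, and $G$ acts through a homomorphism to $\Spec\C[M]$. The toric substack is $\cY=[Z/G]$, where $Z$ is the closure of $\Spec\C[M]$ in $U$. Since toric stacks are normal, so is $Z$. Restriction to $U$ is an exact functor from $M$-graded $R$-modules to sheaves on $\cX$. It sends a free module with one generator of degree $[a]$ to $\cO_{\cX}(-a)=\cO_{\cX}(-\sum a_iD_i)$, where $D_i=\{x_i=0\}$.

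\smallskip

Condition \eqref{eq:P} says that $\ell(\Lambda^*)\cap\N^n=\{0\}$. It holds for complete $\cX$, because a polynomial of degree zero is a regular function on $\cX$. We call a complex of graded free modules \emph{minimal} if its differential vanishes at $x=0$. In Cox coordinates $\C^n\setminus U$ has codimension at least two, so no entry of such a differential is invertible on $\cX$.

\begin{definition}
The hyperplanes on which some $\ell_i$ is an integer cut $\Lambda^*_\R$ into bounded, relatively open, convex cells. Their images in the torus $\Lambda^*_\R/\Lambda^*$ form the \emph{Bondal stratification} $S$. The \emph{label} of a cell $\widetilde\sigma\subseteq\Lambda^*_\R$ is
\[
a(\widetilde\sigma)=(\lceil\ell_1(f)\rceil,\dots,\lceil\ell_n(f)\rceil),\qquad f\in\widetilde\sigma .
\]
The \emph{degree} of $\sigma\in S$ is the class in $M$ of the label of any lift. The union of the cells of degree $[a]$ is denoted by $S_{[a]}$. The line bundles $\cO_{\cX}(-a)$ with $S_{[a]}\ne\emptyset$ form the \emph{Bondal-Thomsen collection}.
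\end{definition}

Orient the cells of $S$, with the vertices oriented positively, and give their lifts the induced orientations. Note that $a(\widetilde\tau)\le a(\widetilde\sigma)$ coordinatewise when $\widetilde\tau$ is a face of $\widetilde\sigma$.

\begin{definition}
Let $V_j$ be the $M$-graded complex vector space with basis the $j$-cells of $S$. The \emph{HHL complex} has terms $C_j=R\otimes V_j$ and degree-preserving differential
\[
d\sigma=\sum_{\widetilde\tau}\sgn(\widetilde\sigma,\widetilde\tau)\,x^{a(\widetilde\sigma)-a(\widetilde\tau)}\,\tau .
\]
The sum runs over the facets $\widetilde\tau$ of one lift $\widetilde\sigma$ of $\sigma$, the cell $\tau$ is the image of $\widetilde\tau$, and $\sgn$ is the incidence sign.
\end{definition}

The next result is from \cite{HHL}, and the convexity argument is from \cite{BH}.

\begin{proposition}\label{prop:HHL}
The HHL complex defines a resolution of $i_*\cO_{\cY}$.
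\end{proposition}

\begin{proof}
Fix $b\in\Z^n$. If $x^e\sigma$ has degree $[b]$, then exactly one lift of $\sigma$ satisfies $e+a(\widetilde\sigma)=b$. This matches the monomial basis of $C_\bullet$ in degree $[b]$ with the cells of the convex polyhedron $\Pi_b=\{f:\ell(f)\le b\}$, and it turns $d$ into the cellular boundary. Hence $d^2=0$. Each $\Pi_b$ is empty or contractible, so the augmentation $x^e\sigma\mapsto t^{\deg(x^e\sigma)}$ on $C_0$ makes $C_\bullet$ a resolution of the $R$-module
\[
B=\operatorname{span}\{t^{[b]}:\Pi_b\ne\emptyset\}\subseteq\C[M].
\]

Let $A$ be the image of $R$ in $\C[M]$. Then $\C[M]=A[(x_1\cdots x_n)^{-1}]$ and $Z=U\cap\Spec A$. We have $A\subseteq B$, since $0\in\Pi_b$ for $b\ge0$. A nonempty $\Pi_b$ contains a rational point $f/m$ with $f\in\Lambda^*$ and $m\geq1$. Then $mb-\ell(f)\in\N^n$, so $(t^{[b]})^m\in A$. Thus every element of $B$ is integral over $A$. Since $Z$ is normal, $A$ and $B$ agree over $U$.
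\end{proof}

\section{Hodge decomposition and homogeneous matrices}\label{sec:linear}

\subsection{Hodge decomposition}

Setting $x=0$ in $d^2=0$ gives $\partial^2=0$. So $\im\partial$ and $\im\partial^*$ are orthogonal in $V=\bigoplus V_j$, and
\begin{equation}\label{eq:hodge}
V=\cH\oplus\im\partial\oplus\im\partial^* .
\end{equation}
The map $\partial$ restricts to an isomorphism $\im\partial^*\to\im\partial$, and $\partial^*$ restricts to an isomorphism $\im\partial\to\im\partial^*$. Each vanishes on the other two summands. The \emph{Moore-Penrose inverse} $\partial^+$ is the inverse of the first isomorphism, extended by zero on $\cH\oplus\im\partial^*$. Therefore
\begin{equation}\label{eq:MP}
\ker\partial^+=\ker\partial^*,\qquad p=1-\partial\partial^+-\partial^+\partial,\qquad p\partial=0 .
\end{equation}
The graded pieces $V_{[a]}$ are mutually orthogonal and preserved by $\partial$, so $\partial^*$, $\partial^+$ and $p$ preserve them too. We extend all these maps $R$-linearly to $C$, where \eqref{eq:MP} remains true.

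\smallskip

The dimensions $\beta_{j,a}=\dim(\cH_j\cap V_{[a]})$ have the topological meaning found in \cite{FS,Han}.

\begin{lemma}\label{lem:BM}
If \eqref{eq:P} holds, then $\beta_{j,a}=\dim H_j^{\mathrm{BM}}(S_{[a]},\C)$.
\end{lemma}

\begin{proof}
The cells of degree $[a]$ lift uniquely to the cells with label $a$. These fill the half-open polytope $Q=\{f:a_i-1<\ell_i(f)\le a_i\text{ for all }i\}$. Thus $(V_{[a]},\partial)$ is the cellular complex of the pair $(\overline Q,\overline Q\setminus Q)$, and by \eqref{eq:hodge} its harmonic part is $H^{\mathrm{BM}}_\bullet(Q,\C)$. If $Q+f$ meets $\overline Q$ for some $f\in\Lambda^*$, then $\ell(f)\le0$, and so $f=0$ by \eqref{eq:P}. Hence $Q\to S_{[a]}$ is a homeomorphism.
\end{proof}

\begin{remark}\label{rmk:compare}
In \cite{Han} the cells are grouped by line bundle rather than by degree, and $\partial$ is the sum of the Borel-Moore boundary maps of these groups. It is identified there with $d|_{x=0}$ \cite[Remark 4.3, Lemma 4.5]{Han}. In other words, no nonconstant monomial of $d$ joins isomorphic line bundles, as is automatic for complete $\cX$ in Cox coordinates. Each of Han's Borel-Moore complexes is then an orthogonal sum of complexes $V_{[a]}$. So his $\cH$, $p$ and $\delta$ are ours, and his homotopy $h$ is $-\partial^+$.
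\end{remark}

\subsection{Homogeneous matrices}

We need the following standard form of Nakayama's lemma.

\begin{lemma}\label{lem:det}
Assume \eqref{eq:P}. Let $\varphi$ be a degree-preserving map between $M$-graded free $R$-modules of finite rank.
\begin{enumerate}
\item If $\varphi|_{x=0}$ is invertible, then $\varphi$ is invertible.
\item If $\varphi$ is an endomorphism and $\varphi|_{x=0}=0$, then $\varphi$ is nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
Use homogeneous bases. In (1), $\det\varphi$ is homogeneous and has a nonzero constant term. So it has degree zero and is a nonzero constant. In (2), the principal minors have degree zero and vanish at the origin. So they are zero, and the Cayley-Hamilton theorem applies.
\end{proof}

In particular $\partial^+\delta$ is nilpotent, and the sum in \eqref{eq:min} is finite.

\section{Construction of the minimal resolution}\label{sec:construction}

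Recall that $K_\bullet=\ker\partial^*\cap\ker(\partial^*d)$. It is the largest subcomplex of $C_\bullet$ on which $\partial^*$ vanishes.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:P}. Then $K_\bullet$ is a strong deformation retract of $C_\bullet$, and $p$ is an isomorphism of complexes from $(K_\bullet,d)$ to $(C_\bullet^{\min},d_{\min})$. The corresponding complex of sheaves
\[
0\to\bigoplus_{[a]}\cO_{\cX}(-a)^{\oplus\beta_{k,a}}\xrightarrow{d_{\min}}\cdots\xrightarrow{d_{\min}}\bigoplus_{[a]}\cO_{\cX}(-a)^{\oplus\beta_{0,a}}\to0
\]
is a minimal resolution of $i_*\cO_{\cY}$ by line bundles in the Bondal-Thomsen collection.
\end{theorem}

\begin{proof}
Let $W_j=\partial^*(C_{j-1})=R\otimes\partial^*(V_{j-1})$, a graded free module, and consider
\[
\Phi=(p,\ \partial^*,\ \partial^*d):\ C_j\longrightarrow C_j^{\min}\oplus W_{j+1}\oplus W_j .
\]
At $x=0$ this is $(p,\partial^*,\partial^*\partial)$, which maps the three summands of \eqref{eq:hodge} isomorphically onto the three summands of the target. So $\Phi$ is an isomorphism by Lemma~\ref{lem:det}. Consequently $p:K_j\to C_j^{\min}$ is an isomorphism, and the sequence
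\[
0\to K_j\to C_j\xrightarrow{(\partial^*,\ \partial^*d)}N_j\to0,\qquad N_j=W_{j+1}\oplus W_j,
\]
is exact.

\smallskip

Give $N_\bullet$ the differential $(w,w')\mapsto(w',0)$. Since $d^2=0$, this is a short exact sequence of complexes. The complex $N_\bullet$ is contracted by the square-zero homotopy $(w,w')\mapsto(0,w)$. Hence $K_\bullet\hookrightarrow C_\bullet$ is a quasi-isomorphism, and $K_\bullet$ resolves $i_*\cO_{\cY}$ by Proposition~\ref{prop:HHL}. Moreover, if $s(w)=\Phi^{-1}(0,0,w)$, then the chain map $(w,w')\mapsto ds(w)+s(w')$ splits the sequence. So $C_\bullet\cong K_\bullet\oplus N_\bullet$, and $K_\bullet$ is a strong deformation retract.

\smallskip

It remains to compute the differential. Let $c\in K_\bullet$. By \eqref{eq:MP} we have $\partial^+c=0$ and $\partial^+(\partial+\delta)c=0$, and so
\[
pc=c-\partial^+\partial c=(1+\partial^+\delta)c .
\]
Therefore $c=\sum_{l\geq0}(-\partial^+\delta)^l\,pc$, and
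\[
p(dc)=p\delta c=p\Sigma(pc)=d_{\min}(pc).
\]
Thus $p$ carries $d$ to $d_{\min}$. Finally, $d_{\min}$ vanishes at $x=0$ because $\delta$ does.
\end{proof}

\begin{remark}[Necessity of \eqref{eq:P}]\label{rmk:P}
Suppose that a nonconstant monomial $x^b$ has degree zero. Then $x^b-1$ annihilates the module $B\subseteq\C[M]$ that $C_\bullet$ resolves. It therefore annihilates $\operatorname{Tor}^R_\bullet(B,R/(x_1,\dots,x_n))\cong\cH$, on which it acts as $-1$. Hence $\cH=0$. This happens for the point $1\in\mathbb A^1$, where $d=x-1$. So Theorem~\ref{thm:main} covers every case in which \eqref{eq:min} can be a resolution.
\end{remark}

\begin{remark}[Virtual resolutions]
The proof also gives \cite[Theorem 1.2]{Han}: if $Y$ is a normal toric subvariety of a simplicial projective toric variety $X$, then $C^{\min}_\bullet$ is a minimal virtual resolution of $R/I_Y$. Indeed, \eqref{eq:P} holds, and $C^{\min}_\bullet$ is a minimal free resolution of $B$ whether or not $Z$ is normal. On an affine toric chart of $X$, localize $A\subseteq B$ and take the parts of degree zero in $\mathrm{Cl}(X)$. The first is the coordinate ring of $Y$ in that chart. The second consists of rational functions on $Y$ that are integral over this ring. They agree because $Y$ is normal.
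\end{remark}

\section{Combinatorial form of the differentials}\label{sec:differentials}

Let $\sigma,\tau\in S$ with $\dim\sigma=\dim\tau+1$. Following \cite{Han}, let $\mathrm{HHL}_{\sigma,\tau}$ be the coefficient of $\tau$ in $\delta\sigma$, and let $\mathrm{MP}_{\sigma,\tau}$ be the coefficient of $\sigma$ in $\partial^+\tau$. By Remark~\ref{rmk:compare}, these weights are supported on Han's pairs of type I (non-isomorphic line bundles) and type II (isomorphic line bundles), respectively. Multiplying out the matrices in \eqref{eq:min}, we find that the coefficient of $\tau$ in $\Sigma\sigma$ is
\[
\sum(-1)^l\,\mathrm{HHL}_{\sigma_0,\tau_0}\,\mathrm{MP}_{\sigma_1,\tau_0}\,\mathrm{HHL}_{\sigma_1,\tau_1}\cdots\mathrm{MP}_{\sigma_l,\tau_{l-1}}\,\mathrm{HHL}_{\sigma_l,\tau_l},
\]
summed over all sequences $\sigma=\sigma_0,\tau_0,\dots,\sigma_l,\tau_l=\tau$. This is the path formula of \cite[Theorem 5.7]{Han}.

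\smallskip

The expression for the MP weights in \cite[Definition 5.5]{Han} is a case of a classical determinantal formula; see \cite{MB}. We include a proof that avoids hedge splittings.

\begin{proposition}
Let $D$ be the matrix of $\partial$ from the $j$-cells to the $(j-1)$-cells in one or several of the pieces $S_{[a]}$, and let $r$ be its rank. For a column $\sigma$ and a row $\tau$ of $D$,
\[
\mathrm{MP}_{\sigma,\tau}=\frac1{\Delta(D)}\sum_{I\ni\tau,\ J\ni\sigma}(-1)^{\pos_I(\tau)+\pos_J(\sigma)}\det(D_{I,J})\det(D_{I\setminus\tau,\,J\setminus\sigma}).
\]
Here $I$ and $J$ range over sets of $r$ rows and $r$ columns, $\pos$ denotes position in such a set, and $\Delta(D)=\sum_{I,J}\det(D_{I,J})^2$.
\end{proposition}

\begin{proof}
Regard $\Delta(X)=\|\wedge^rX\|^2$ as a function on real matrices of the size of $D$. By cofactor expansion, the claim is that $\nabla\Delta(D)=2\Delta(D)(D^+)^{\top}$. This identity is preserved by orthogonal changes of basis in the source and target. By the singular value decomposition, we may assume that $D$ is diagonal with nonzero entries $s_1,\dots,s_r$. Then only one $r\times r$ minor is nonzero, and both sides are diagonal with nonzero entries $2\Delta(D)/s_i$.
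\end{proof}

The pairs $(I,J)$ with $\det(D_{I,J})\neq0$ are the hedges of \cite{EMO,Han}.

\section{An example}\label{sec:example}

Consider the identity point of $\PP(3,1,1)$, with coordinates $x,y,z$ of weights $3,1,1$. We take its HHL complex from \cite[\S6]{Han}. There are four faces $F_i$, seven edges $E_i$ and three vertices $P_i$, with
\begin{align*}
dF_1&=-xE_1-zE_2-yE_5, & dF_2&=E_2+E_5-zE_3-yE_6,\\
dF_3&=E_3+E_6-zE_4-yE_7, & dF_4&=E_1+E_4+E_7,\\
dE_2&=xP_1-yP_2, & dE_5&=-xP_1+zP_2,\\
dE_3&=P_2-yP_3, & dE_6&=-P_2+zP_3,\\
dE_4&=P_3-yP_1, & dE_7&=-P_3+zP_1,
\end{align*}
and $dE_1=(y-z)P_1$.

\smallskip

A $0$-chain lies in $\ker\partial^*$ exactly when it is a multiple of $P_1$. A $1$-chain lies in $\ker\partial^*$ exactly when its coefficients sum to zero over each of $\{E_2,E_5\}$, $\{E_3,E_6\}$ and $\{E_1,E_4,E_7\}$. Imposing these conditions on $c$ and $dc$, and writing $u=(y+z)/2$, we find that $K_\bullet$ has the basis consisting of $P_1$ and
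\begin{align*}
\alpha&=E_2-E_5+u(E_3-E_6)+u^2(E_4-E_7),\\
\alpha'&=-2E_1+E_4+E_7,\\
\gamma&=F_1+uF_2+u^2F_3+\tfrac13(x+2u^3)F_4 .
\end{align*}
The differential is
\[
d\gamma=\tfrac12(y-z)\,\alpha+\tfrac13(x-u^3)\,\alpha',\qquad
d\alpha=2(x-u^3)P_1,\qquad d\alpha'=-3(y-z)P_1 .
\]
Up to rescaling the basis, this is the Koszul complex on $y-z$ and $2x-\frac14(y+z)^3$, which Han obtains by summing over paths.

\end{document}
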